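\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\frakm}{{\mathfrak M}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Maximal operators and differentiation theorems for explicit sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of {\L}aba and Pramanik that there are singular
measures on $\rr$ whose maximal operators are bounded on $L^p(\rr)$ for all $p>1$.
Our measures are explicit: we prescribe some of the binary digits of $\log_2 y$.
For every $0\leq\epsilon<\frac12$ this gives a set of Hausdorff dimension $1-\epsilon$
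and a maximal estimate for $p>1/(1-\epsilon)$, which is optimal up to the endpoint.
The proof consists of a Fourier series expansion in the variable $\log_2 y$,
van der Corput's lemma, and interpolation.
\end{abstract}

\section{Introduction}

\subsection{Maximal operators}

Consider nested sets $[1,2]\supset S_1\supset S_2\supset\cdots$ of positive measure, and
suppose that the densities $\phi_k=\one_{S_k}/|S_k|$ have a weak-$*$ limit $\mu$.
For $a\geq 0$, the \emph{unrestricted} maximal operators are
\begin{align*}
\tilde\calm^a f(x)&=\sup_{r>0,\ k\geq 1} r^a\int |f(x+ry)|\,\phi_k(y)\,dy,\\
\tilde\frakm^a f(x)&=\sup_{r>0} r^a\int |f(x+ry)|\,d\mu(y).
\end{align*}
Scaling forces $a=\frac1p-\frac1q$ in any $L^p\to L^q$ estimate for them.
The \emph{restricted} operators $\calm$ and $\frakm$ are given by the same formulas
with $a=0$ and with the supremum in $r$ taken over $1<r<2$.

{\L}aba and Pramanik \cite{LP} showed by a random construction that these operators
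can be bounded even though $|S_k|\to0$. We prove their results for sets that can be
written down in one line.

\subsection{The main results}

\begin{theorem}\label{thm-main}
Let $S_k$ consist of those $y\in[1,2]$ for which $\log_2y$ has a binary expansion
$0.\omega_1\omega_2\dots$ with zeros in the $k$ positions
$1,2,4,7,\dots,1+\frac{k(k-1)}{2}$. This sequence of sets is decreasing, and:
\begin{enumerate}[(a)]
\item every $S_k$ is a finite union of disjoint intervals;
\item $|S_k|\searrow 0$;
\item the densities $\phi_k$ converge weak-$*$ to a probability measure $\mu$;
\item $\calm$ and $\frakm$ map $L^p[0,1]$ boundedly to $L^q(\rr)$ for all
$p,q\in(1,\infty)$, and $L^p(\rr)$ to $L^q(\rr)$ if in addition $p\leq q$;
\item $\tilde\calm^a$ and $\tilde\frakm^a$ map $L^p(\rr)$ boundedly to $L^q(\rr)$ for
$1<p\leq q<\infty$ and $a=\frac1p-\frac1q$.
\end{enumerate}
\end{theorem}

The usual consequence for differentiation of integrals follows.

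\begin{theorem}\label{thm-diff}
With $S_k$ and $\mu$ as above, let $f\in L^p(\rr)$, $1<p<\infty$. Then for almost every $x$,
\begin{equation}\label{e-diff}
\lim_{r\to0}\,\sup_{k}\Big|\frac{1}{r|S_k|}\int_{x+rS_k}f-f(x)\Big|=0,
\qquad
\lim_{r\to0}\int f(x+ry)\,d\mu(y)=f(x).
\end{equation}
\end{theorem}

In Theorem \ref{thm-main}, the set $S=\bigcap_kS_k$ has Hausdorff dimension $1$.
Prescribing more digits lowers the dimension, and the same proof applies.

\begin{theorem}\label{thm-low}
Let $0<\epsilon<\frac12$. The decreasing sets $S_k\subset[1,2]$ defined in
\S\ref{sub-sets} satisfy (a)--(c) of Theorem \ref{thm-main}, and $S=\bigcap_kS_k$ has
Hausdorff dimension $1-\epsilon$. If
\begin{equation}\label{e-range}
\frac{1}{1-\epsilon}<p<\infty,\qquad 1<q<\frac{1-\epsilon}{\epsilon}\,p,
\end{equation}
then:
\begin{enumerate}[(a)]
\item $\calm$ and $\frakm$ map $L^p[0,1]$ boundedly to $L^q(\rr)$, and $L^p(\rr)$ to
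$L^q(\rr)$ if $p\leq q$;
\item $\tilde\calm^a$ and $\tilde\frakm^a$ map $L^p(\rr)$ boundedly to $L^q(\rr)$ if
$p\leq q$ and $a=\frac1p-\frac1q$;
\item (\ref{e-diff}) holds almost everywhere for every $f\in L^p(\rr)$.
\end{enumerate}
\end{theorem}

\noindent\textit{Remarks.}
\begin{enumerate}[1.]
\item Theorems \ref{thm-main} and \ref{thm-diff} are Theorems 1.1 and 1.2 of \cite{LP},
with the sets made explicit. Theorem \ref{thm-low} contains \cite[Theorem 1.3]{LP},
which requires $\epsilon<\frac13$, $p>\frac{1+\epsilon}{1-\epsilon}$ and
$q<\frac{1-\epsilon}{2\epsilon}p$.
\item The condition on $p$ in (\ref{e-range}) is optimal up to the endpoint. By
\cite[Lemma 1.2]{SS}, if $\mu$ is carried by a set of dimension $1-\epsilon$ and
$p<1/(1-\epsilon)$, then $\frakm$ is not bounded from $L^p$ to any $L^q$.
Theorem \ref{thm-diff} fails for $p=1$ by an argument of Preiss \cite[\S8.2]{LP}.
We do not know whether the condition on $q$ is optimal.
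\end{enumerate}

\subsection{Motivation and earlier work}

\subsubsection{Maximal averages for singular measures}

The model result is the spherical maximal theorem of Stein \cite{stein-76} and Bourgain
\cite{bourg}. Rubio de Francia \cite{rdf} obtained maximal estimates for all compactly
supported measures with Fourier decay of order greater than $\frac12$, but no singular
measure on the line has such decay.

The proof in \cite{LP} follows Bourgain instead. It dualizes the restricted operator,
separates tangential from transverse intersections of $n$ affine copies of $S_k$, and
controls the latter by large deviation inequalities. A further Littlewood-Paley argument
passes to the unrestricted operator.

The closest later work, and the simplest earlier proof we know, is due to Shmerkin and
Suomala \cite{SS}. They streamline the probabilistic part and refer to \cite{LP} for most
of the analytic part. They treat all dimensions $s\in(\frac12,1)$, and reach the optimal
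range $p>1/s$ when $s=1-\frac{1}{2d}$, $d=2,3,\dots$. Their random measures are also
Ahlfors regular and Salem, properties that we do not claim for ours.

Carnovale \cite{carn} studies the same duality scheme under a higher order Fourier decay
hypothesis. For self-similar measures, {\L}aba \cite{laba} proves maximal estimates with a
small loss of derivatives, and Brokering Pinilla, Iosevich and Krause \cite{BIK} prove
differentiation along a lacunary sequence of scales.

\subsubsection{Mellin transforms and missing digits}

Each ingredient of our proof has a history. Removing a supremum over dilations by expanding
in multiplicative characters is the Mellin transform method of Cowling and Mauceri
\cite{CM1}, \cite{CM2}. Bounding a lacunary maximal function by a square function is
standard, see \cite{DR}. Proposition \ref{prop-l1} is a variable-base form of the known
$\ell^1$ estimate for Fourier coefficients of missing-digit sets, see Maynard
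\cite{maynard}, Yu \cite{yu} and Chow, Varj\'u and Yu \cite{CVY}. The principle that a
nonlinear change of variable improves the Fourier behaviour of such measures goes back to
Kaufman \cite{kaufman}; see also \cite{BY}. What we add is the observation that these tools
fit together when the digits are removed from $\log_2y$ rather than from $y$.

\subsubsection{Density theorems}

Aversa and Preiss constructed, also at random, sparse sets whose dilates satisfy a density
theorem. Finding an explicit example is listed as an open problem in \cite[\S1.3.3]{LP}.
Theorem \ref{thm-diff}, applied to indicator functions of bounded sets, provides one.

\subsection{Outline of the proofs}

In the variable $t=\log_2y$, a dilation becomes a translation, and so it changes Fourier
coefficients only by factors of modulus one. Expanding in a Fourier series in $t$
therefore gives a pointwise bound
$$
\tilde\calm^af\leq4\sum_{n\in\zz}c_n\,T^a_nf .
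$$
Here $c_n$ are the absolute values of the Fourier coefficients of a missing-digit measure,
and $T_n^a$ is a lacunary maximal operator that does not depend on the sets $S_k$
(Section \ref{sec-reduction}).

The kernel of $T^a_n$ contains the factor $e^{2\pi in\log_2y}$. Since the logarithm is
curved, the norm of $T^a_n$ decays like a power of $|n|$ (Section \ref{sec-osc}). On the
other hand, $\sum c_n(1+|n|)^{-\theta}$ converges for every $\theta>\epsilon$
(Section \ref{sec-cantor}). We sum the series in Section \ref{sec-max} and deduce the
differentiation theorems in Section \ref{sec-diff}. Only textbook results are quoted in
the proofs.

All three theorems are proved together. We fix $0\leq\epsilon<\frac12$, the case
$\epsilon=0$ being that of Theorems \ref{thm-main} and \ref{thm-diff}; in that case
(\ref{e-range}) means $p,q\in(1,\infty)$. We write $e(t)=e^{2\pi it}$,
$\widehat\nu(\xi)=\int e(-\xi t)\,d\nu(t)$ and $\frac1p+\frac1{p'}=1$. Constants $C$ may
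depend on $\epsilon$ and on the exponents, but not on $f,j,k,n$.

\section{The Cantor-type construction}\label{sec-cantor}

\subsection{The sets $S_k$ and the limiting measure}\label{sub-sets}

Divide $\nn=\{1,2,\dots\}$ into consecutive blocks of lengths $1,2,3,\dots$, so that the
$k$-th block ends at $L_k=k(k+1)/2$. In the $k$-th block, mark the first
$$z_k=\lfloor\epsilon k\rfloor+1\leq k$$
positions. Let $Z_k$ be the set of marked positions in the first $k$ blocks, and let
$Z=\bigcup_kZ_k$. For $\omega\in\{0,1\}^\nn$ put
$$
t_k(\omega)=\sum_{\ell\notin Z_k}\omega_\ell2^{-\ell},\qquad
t_\infty(\omega)=\sum_{\ell\notin Z}\omega_\ell2^{-\ell}.
$$
Let $E_k,E\subset[0,1]$ be the ranges of these maps, and let $\nu_k,\nu$ be the images
under them of the uniform product measure on $\{0,1\}^\nn$. We define
$$
S_k=\{2^t:\ t\in E_k\}.
$$

The sets $E_k$ decrease. Each is a finite union of closed dyadic intervals, of total length
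$2^{-\#Z_k}\leq2^{-k}$, and $\nu_k$ is normalized Lebesgue measure on it. This proves
(a) and (b) of Theorem \ref{thm-main}. Substituting $y=2^t$, we have for $F\geq0$
\begin{equation}\label{e-change}
\int F(y)\phi_k(y)\,dy=\frac{\int F(2^t)\,2^t\,d\nu_k(t)}{\int2^t\,d\nu_k(t)}
\leq2\int F(2^t)\,d\nu_k(t).
\end{equation}
Since $t_k\to t_\infty$ uniformly, $\nu_k\to\nu$ weak-$*$ and $\bigcap_kE_k=E$. The
equality in (\ref{e-change}) now shows that $\phi_k$ converges weak-$*$ to a probability
measure $\mu$ on $S=\{2^t:t\in E\}$, which is (c).

\subsection{The Hausdorff dimension of $S$}

The number of unmarked positions in $[1,\ell]$ is $w_\ell=(1-\epsilon)\ell+O(\sqrt\ell)$.
Fixing the digits in these positions exhibits $\nu$ as the average of $2^{w_\ell}$
probability measures, carried by distinct closed dyadic intervals of length $2^{-\ell}$.
These intervals cover $E$, so $\dim_{\mathbb H}E\leq1-\epsilon$.

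Any interval of length $2^{-\ell}$ meets at most three of them, and thus has $\nu$-measure
at most $3\cdot2^{-w_\ell}$. Hence $\nu(I)\leq C_s|I|^s$ for all intervals $I$ and all
$0<s<1-\epsilon$. The mass distribution principle \cite[\S4.1]{falconer} gives
$\dim_{\mathbb H}E\geq1-\epsilon$. As $t\mapsto2^t$ is bi-Lipschitz on $[0,1]$, we get
$\dim_{\mathbb H}S=1-\epsilon$.

\subsection{Fourier coefficients}

For $n\in\zz$, let $c_n=|\widehat\nu(n)|$.

\begin{proposition}\label{prop-l1}
We have $|\widehat\nu_k(n)|\leq c_n$ for all $k$ and $n$, and
$$\sum_{n\in\zz}c_n(1+|n|)^{-\theta}<\infty\quad\text{for every }\theta>\epsilon.$$
\end{proposition}

\begin{proof}
The digits are independent, so
$$
|\widehat\nu_k(n)|=\prod_{\ell\notin Z_k}|\cos(\pi n2^{-\ell})|
\leq\prod_{\ell\notin Z}|\cos(\pi n2^{-\ell})|=c_n.
$$
Let $M_k=2^{L_k}$ and $N_k=2^{k-z_k}$. The contribution of the $k$-th block to $t_\infty$
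is uniformly distributed on $\{d/M_k:0\leq d<N_k\}$. Therefore
$c_n=\prod_{k\geq1}D_k(n/M_k)$, where
$$
D_k(x)=\Big|\frac1{N_k}\sum_{d=0}^{N_k-1}e(dx)\Big|\leq\min\Big(1,\frac1{2N_k\|x\|}\Big)
$$
and $\|x\|$ is the distance from $x$ to $\zz$. For each integer $h\geq0$, at most two of
the points $x+b2^{-k}$, $0\leq b<2^k$, have distance to $\zz$ in
$[h2^{-k},(h+1)2^{-k})$. Thus for all $x$,
\begin{equation}\label{e-dirichlet}
\sum_{b=0}^{2^k-1}D_k(x+b2^{-k})\leq2+\sum_{h=1}^{2^{k-1}}\frac{2^k}{N_kh}
\leq2+k2^{z_k}\leq2(k+1)2^{\epsilon k}.
\end{equation}

Put $\Sigma_k=\sum_{0\leq n<M_k}\prod_{j=1}^kD_j(n/M_j)$, with $M_0=\Sigma_0=1$. Write
$n=n'+bM_{k-1}$, where $0\leq n'<M_{k-1}$ and $0\leq b<2^k$. The factors with $j<k$ depend
only on $n'$, and the last factor is $D_k(n'/M_k+b2^{-k})$. Summing first in $b$ and using
(\ref{e-dirichlet}), we get $\Sigma_k\leq2(k+1)2^{\epsilon k}\Sigma_{k-1}$, so that
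$\Sigma_k\leq2^k(k+1)!\,M_k^\epsilon$. Splitting into the ranges $M_{k-1}\leq n<M_k$, we
conclude that
$$
\sum_{n\geq1}c_nn^{-\theta}\leq\sum_{k\geq1}M_{k-1}^{-\theta}\Sigma_k
\leq\sum_{k\geq1}2^{(1+\theta)k}(k+1)!\,2^{-(\theta-\epsilon)k(k+1)/2}<\infty .
$$
Since $c_{-n}=c_n$, this completes the proof.
\end{proof}

\section{Reduction to lacunary operators}\label{sec-reduction}

For $j,n\in\zz$ and $0\leq a\leq1$, define
$$
A_{j,n}f(x)=\int_j^{j+2}f(x+2^t)\,e(nt)\,dt,\qquad
T_n^af(x)=\sup_{j\in\zz}2^{ja}|A_{j,n}f(x)|.
$$

\begin{proposition}\label{prop-pointwise}
If $f\in C_c(\rr)$ is nonnegative and $0\leq a\leq1$, then at every point
$$
\tilde\frakm^af\leq\tilde\calm^af\leq4\sum_{n\in\zz}c_n\,T_n^af.
$$
\end{proposition}

\begin{proof}
The first inequality follows from the weak-$*$ convergence of $\phi_k$. For the second,
let $g_k$ be the $1$-periodic function that equals $\one_{E_k}/|E_k|$ on $[0,1)$. Its
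Fourier coefficients are $\widehat\nu_k(n)$. Given $r=2^s$, let $j=\lfloor s\rfloor$, so
that $[s,s+1]\subset[j,j+2]$. By (\ref{e-change}) and positivity,
\begin{align*}
\int f(x+ry)\phi_k(y)\,dy
&\leq2\int_s^{s+1}f(x+2^t)\,g_k(t-s)\,dt\\
&\leq2\int_j^{j+2}f(x+2^t)\,g_k(t-s)\,dt\\
&=2\sum_{n\in\zz}\widehat\nu_k(n)\,e(-ns)\,A_{j,n}f(x).
\end{align*}
Termwise integration is allowed because the Fourier series of $g_k$ converges in $L^2$ on
bounded intervals. Now multiply by $r^a\leq2\cdot2^{ja}$ and use
$|\widehat\nu_k(n)|\leq c_n$.
\end{proof}

\section{The oscillatory estimate}\label{sec-osc}

This section is devoted to the following bound, in which the sets $S_k$ play no part.

\begin{proposition}\label{prop-osc}
Let $1<p\leq q<\infty$, $a=\frac1p-\frac1q$ and $0<\theta<\min(\frac1{p'},\frac1q)$. Then
$$
\|T_n^af\|_q\leq C(1+|n|)^{-\theta}\|f\|_p\quad\text{for all }n\in\zz.
$$
\end{proposition}

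If we ignore the oscillation, the substitution $y=2^t$ gives
\begin{equation}\label{e-size}
|A_{j,n}f(x)|\leq\frac{2^{-j}}{\ln2}\int_0^{2^{j+2}}|f(x+y)|\,dy.
\end{equation}
Hence, with $f^*$ denoting the Hardy-Littlewood maximal function,
\begin{equation}\label{e-trivial}
T_n^0f\leq Cf^*,\qquad T_n^1f\leq C\|f\|_1 .
\end{equation}
We will interpolate between these bounds and an $L^2$ estimate.

\subsection{The $L^2$ estimate}

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{stein-ha}: if $\Phi$ and $\psi$
are smooth on a compact interval $I$, and $\Phi$ is real with $|\Phi''|\geq\lambda>0$, then
$$
\Big|\int_Ie(\Phi)\,\psi\Big|\leq C\lambda^{-1/2}\Big(\sup_I|\psi|+\int_I|\psi'|\Big)
$$
with an absolute constant $C$.

\begin{lemma}\label{lemma-l2}
If $0<\theta<\frac12$, then $\|T_n^0f\|_2\leq C(1+|n|)^{-\theta}\|f\|_2$.
\end{lemma}

\begin{proof}
For $n=0$ this follows from (\ref{e-trivial}), so let $n\neq0$. The operator $A_{j,n}$ has
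Fourier multiplier $m_n(2^j\xi)$, where
$$
m_n(\xi)=\int_0^2e(\xi2^t+nt)\,dt=\frac1{\ln2}\int_1^4e(\xi y+n\log_2y)\,\frac{dy}{y}.
$$
Since $m_n(0)=0$ and $|m_n'|\leq C$, we have $|m_n(\xi)|\leq C|\xi|$. The phase in the
first integral has second derivative of size $|\xi|$, and the phase in the second has
second derivative of size $|n|$. By van der Corput's lemma,
$$
|m_n(\xi)|\leq C\min(|\xi|,|\xi|^{-1/2})\quad\text{and}\quad|m_n(\xi)|\leq C|n|^{-1/2}.
$$
A geometric mean of these bounds is
$|m_n(\xi)|\leq C|n|^{-\theta}\min(|\xi|,|\xi|^{-1/2})^{1-2\theta}$. Summing two geometric
series, we get $\sum_j|m_n(2^j\xi)|^2\leq C|n|^{-2\theta}$ uniformly in $\xi$. By
Plancherel's theorem,
\[
\|T_n^0f\|_2^2\leq\sum_{j\in\zz}\|A_{j,n}f\|_2^2\leq C|n|^{-2\theta}\|f\|_2^2.\qedhere
\]
\end{proof}

\subsection{The interpolation argument}

\begin{proof}[Proof of Proposition \ref{prop-osc}]
By (\ref{e-trivial}), the sublinear operator $T_n^0$ is of weak type $(1,1)$ and bounded on
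$L^\infty$, uniformly in $n$. In the Marcinkiewicz theorem, the interpolated norm is at
most a constant times the weighted geometric mean of the endpoint bounds
\cite[Theorem 1.3.2]{grafakos}. For $1<u<\infty$, the weight of the $L^2$ endpoint is
$2\min(\frac1u,\frac1{u'})$. Lemma \ref{lemma-l2} therefore yields
\begin{equation}\label{e-diagonal}
\|T_n^0f\|_u\leq C(1+|n|)^{-\beta}\|f\|_u,\qquad
0<\beta<\min\Big(\frac1u,\frac1{u'}\Big).
\end{equation}
This is the case $p=q$.

If $p<q$, then $0<a<1$. Put $u=(1-a)q$ and $\beta=\theta/(1-a)$. Then
$$
\frac1q=\frac{1-a}{u},\qquad\frac1p=\frac{1-a}{u}+a,\qquad\frac1{p'}=\frac{1-a}{u'},
$$
so that $1<u<\infty$ and (\ref{e-diagonal}) applies. For a measurable function
$j:\rr\to\{-J,\dots,J\}$, consider the linear operators
$$
U_zf(x)=2^{zj(x)}A_{j(x),n}f(x),\qquad0\leq\mathrm{Re}\,z\leq1.
$$
For simple integrable $f$ and $g$, the function $z\mapsto\int g\,U_zf$ is a finite linear
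combination of the exponentials $2^{zj}$, so it is analytic and bounded on the strip.
By (\ref{e-diagonal}) and (\ref{e-trivial}),
\begin{align*}
\|U_z\|_{L^u\to L^u}&\leq B_0:=C(1+|n|)^{-\beta}&&\text{if }\mathrm{Re}\,z=0,\\
\|U_z\|_{L^1\to L^\infty}&\leq B_1:=C&&\text{if }\mathrm{Re}\,z=1.
\end{align*}
Under these hypotheses, Stein's interpolation theorem \cite[Chapter V, \S4]{SW} states that
$$\|U_a\|_{L^p\to L^q}\leq B_0^{1-a}B_1^a\leq C(1+|n|)^{-\theta}.$$
The constant does not depend on $J$ or on $j(\cdot)$. Given $f\in L^p$, choose $j(x)$ to
maximize $2^{ja}|A_{j,n}f(x)|$ over $|j|\leq J$, and let $J\to\infty$.
\end{proof}

\noindent\textit{Remark.} For Theorem \ref{thm-main}, any $\theta>0$ will do, and complex
interpolation can be replaced by Hedberg's device \cite{hedberg}. By (\ref{e-size}) and
H\"older's inequality, $2^{j/p}|A_{j,n}f|\leq C\|f\|_p$. Hence
$T_n^af\leq C(T_n^0f)^{p/q}\|f\|_p^{1-p/q}$, and (\ref{e-diagonal}) with $u=p$ gives the
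estimate of Proposition \ref{prop-osc} for some $\theta>0$.

\section{The estimates for the maximal operators}\label{sec-max}

\subsection{The unrestricted operators}

We prove Theorems \ref{thm-main}(e) and \ref{thm-low}(b). Let $p\leq q$ satisfy
(\ref{e-range}), and let $a=\frac1p-\frac1q$. By (\ref{e-range}), we can choose $\lambda$
with
$$\max(1,\epsilon q)<\lambda<(1-\epsilon)p.$$
The exponents $p_1=p/\lambda$ and $q_1=q/\lambda$ satisfy $1<p_1\leq q_1<\infty$ and
$\frac1{p_1}-\frac1{q_1}=\lambda a$, and there is a $\theta$ with
$\epsilon<\theta<\min(\frac1{p_1'},\frac1{q_1})$.

Let $f\in C_c(\rr)$ be nonnegative. By Jensen's inequality,
$(\tilde\calm^af)^\lambda\leq\tilde\calm^{\lambda a}(f^\lambda)$. Propositions
\ref{prop-pointwise}, \ref{prop-osc} and \ref{prop-l1}, in this order, give
\begin{align*}
\|\tilde\frakm^af\|_q^\lambda\leq\|\tilde\calm^af\|_q^\lambda
&\leq4\sum_{n\in\zz}c_n\|T_n^{\lambda a}(f^\lambda)\|_{q_1}\\
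&\leq C\sum_{n\in\zz}c_n(1+|n|)^{-\theta}\|f^\lambda\|_{p_1}\leq C\|f\|_p^\lambda .
\end{align*}

It remains to remove the continuity assumption. A nonnegative lower semicontinuous function
is an increasing limit of nonnegative functions in $C_c(\rr)$, so both estimates extend to
such functions by monotone convergence. Now let $f\in L^p$ be a Borel function and let
$\eta>0$. The Vitali-Carath\'eodory theorem \cite[Theorem 2.25]{rudin}, applied to $|f|^p$,
gives a lower semicontinuous $h$ with $h\geq|f|$ everywhere and
$\|h\|_p\leq\|f\|_p+\eta$. Both operators are monotone, so the estimates hold for $f$.

The maximal functions of $f$ are Lebesgue measurable, because their superlevel sets are
projections of Borel sets. The estimates also show that changing $f$ on a null set changes
them only on a null set. Thus both operators are well defined and bounded from $L^p(\rr)$
to $L^q(\rr)$. \qed

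\subsection{The restricted operators}

We prove Theorems \ref{thm-main}(d) and \ref{thm-low}(a). Let $p,q$ satisfy
(\ref{e-range}). If $p\leq q$, then $r^a\geq1$ for $1<r<2$, so that
$\calm f\leq\tilde\calm^af$ and $\frakm f\leq\tilde\frakm^af$. The required bounds follow
from the last subsection.

If $q<p$ and $f$ is supported in $[0,1]$, then $\calm f$ and $\frakm f$ vanish outside
$[-4,0]$. By H\"older's inequality, their $L^q$ norms are at most a constant times their
$L^p$ norms. Since $\epsilon<\frac12$, the pair $(p,p)$ satisfies (\ref{e-range}), and the
previous case applies. \qed

\section{Differentiation results}\label{sec-diff}

Finally, we prove Theorems \ref{thm-diff} and \ref{thm-low}(c) by the standard density
argument. Let $\frac1{1-\epsilon}<p<\infty$ and $f\in L^p(\rr)$, and put
$$
\Omega f(x)=\limsup_{r\to0}\,\sup_k\Big|\int f(x+ry)\phi_k(y)\,dy-f(x)\Big|.
$$
If $g\in C_c(\rr)$, then $\Omega g=0$ by uniform continuity. Hence
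$$\Omega f\leq\tilde\calm^0(f-g)+|f-g|.$$
The right side has $L^p$ norm at most $C\|f-g\|_p$, which can be made arbitrarily small.
Thus $\Omega f=0$ almost everywhere, which is the first statement in (\ref{e-diff}).
The second follows in the same way, with $\mu$ in place of $\phi_k$ and $\tilde\frakm^0$ in
place of $\tilde\calm^0$. \qed

\end{document}
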